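\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exem}{Example}
\newtheorem{rem}{Remark}

\newcommand{\oct}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{dem}{\par\noindent\emph{Proof} --- }
{\hfill$\blacksquare$\par\medskip}

\title{Isotropic surfaces of $\oct$ and zero curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article gives a short proof of Khemar's theorem \cite{Kh} that the
isotropic $\rho$-harmonic surfaces of $\oct=\R^8$ form a completely integrable
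system. The model for that theorem lives in $\R^4$. A Lagrangian surface there
is Hamiltonian stationary when its Lagrangian angle is harmonic, and H\'elein
and Romon \cite{HR} expressed this condition as the flatness of a family
\begin{equation}\label{family}
\alpha^\lambda=\lambda^{-2}\alpha_2'+\lambda^{-1}\alpha_{-1}'+\alpha_0
+\lambda\alpha_1''+\lambda^2\alpha_2'',\qquad\lambda\in\C^*,
\end{equation}
built from the Maurer--Cartan form of a frame $(F,X)$ of the surface. In
$\oct$ the angle is replaced by the map $\rho$, with values in $S^6$, defined
by $X_v=\rho X_u$ in conformal coordinates. Khemar's theorem says that a family
of the same shape is flat exactly when $\rho$ is harmonic. It allows the
surface to be isotropic for any proper subset of the seven canonical symplectic
forms, the structure group being reduced accordingly.

The proof in \cite{Kh} has two stages. The Maurer--Cartan equation is split
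into four graded equations, which are recombined to eliminate the translation
part of the curvature. What remains is identified through the theory of
harmonic maps into symmetric spaces (cf.\ \cite{DPW}) or, for three symplectic
forms, by a calculation in a special frame. H\'elein's exposition \cite{He}
has the same two stages. Burstall and Khemar \cite{BK} recover the result from
a general description of such systems by vertically harmonic twistor lifts into
$4$-symmetric spaces.

We shall need neither the graded equations nor any theory of harmonic maps or
twistor spaces. Multiplied by $\lambda^2$, the curvature of \eqref{family} is a
polynomial of degree at most four, and by symmetry it vanishes at the four
fourth roots of unity. It is therefore determined by its derivative at
$\lambda=1$. A single differentiation then gives
\begin{equation}\label{curvature}
d\alpha^\lambda+\alpha^\lambda\wedge\alpha^\lambda
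=\frac{\lambda^2-\lambda^{-2}}{4i}\,
\bigl(F^{-1}L_\rho L_{\triangle\rho+|d\rho|^2\rho}\,F,\ 0\bigr)\,du\wedge dv,
\end{equation}
where $L_x$ is left multiplication by $x$. The harmonic map equation can be
read off the right-hand side, for all the structure groups at once.

The ingredients have a history. The count of roots is another way of using the
$\mathbb Z_4$-grading of \cite{HR,Kh}. Writing the harmonic map equation as a
conservation law is classical (cf.\ \cite{Po,Uh}). So is the fact that the
first-order term of a Lax connection at $\lambda=1$ is the conserved current
(cf.\ \cite[\S2.3]{BPSW} for $\mathbb Z_4$-graded models, and \cite{BL} for
the reconstruction of the connection from that term). Our contribution is the
proof obtained by putting them together.

Section~1 lists the three identities we use in $\oct$, and section~2 defines
$\rho$ and the groups. Section~3 proves the main theorem, in both of the forms
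it takes in \cite[\S3.2 and \S6.3]{Kh}. Section~4 is a complement, on which the
main theorem does not depend. There we deduce the Weierstrass representation of
the surface, by a linear argument, from the known representation of the
sphere-valued map $\rho$.

\section{Octonions}

We take $\oct=\h^2$ with the product
$(x,y)(x',y')=(xx'-y'\bar y,\ x'y+\bar xy')$ and its canonical orthonormal
basis $e_0=1,e_1,\dots,e_7$, so that $e_4=(0,1)$. For $x,y,q\in\oct$ and
$p\in\im\oct=1^\perp$ one has (cf.\ \cite{Har})
\begin{equation}\label{oct}
\langle xq,yq\rangle=|q|^2\langle x,y\rangle,\qquad
(x\bar q)q=|q|^2x,\qquad L_p^2=-|p|^2 .
\end{equation}
The first identity gives $\langle pq,q\rangle=0$, so $L_p$ is skew-symmetric.
The third polarises to $L_pL_{p'}+L_{p'}L_p=-2\langle p,p'\rangle$.

\section{Isotropic planes and structure groups}

\subsection{The map $\rho$}

Put $\omega_i(q,q')=\langle q,e_iq'\rangle$ for $1\le i\le7$. Fix
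$I\subsetneq\{1,\dots,7\}$, possibly empty. Let $E\subset\im\oct$ be the span
of the $e_i$ with $i\notin I$, and let $S^I$ be its unit sphere. A plane is
\emph{$\omega_I$-isotropic} if $\omega_i$ vanishes on it for all $i\in I$.

\begin{lem}\label{planes}
Let $q\ne0$. A vector $q'$ is orthogonal to $q$ and of the same length if, and
only if, $q'=\rho q$ for a unit vector $\rho\in\im\oct$. In that case
$\rho=q'\bar q/|q|^2$, and the plane spanned by $q,q'$ is $\omega_I$-isotropic
if, and only if, $\rho\in S^I$.
\end{lem}

\begin{dem}
By \eqref{oct}, $x\mapsto xq$ is a similarity of ratio $|q|$ which sends $1$ to
$q$, and its inverse is $y\mapsto y\bar q/|q|^2$. Moreover
$\omega_i(q,\rho q)=-\langle e_iq,\rho q\rangle=-|q|^2\langle e_i,\rho\rangle$.
\end{dem}

Since $L_\rho$ acts on the plane as the quarter turn, $\rho$ depends only on
the oriented plane.

\subsection{The groups}

Fix $e\in S^I$, and let $G\subset SO(8)$ be a closed subgroup such that
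\begin{equation}\label{group}
L_eGL_e^{-1}=G,\qquad
gL_eg^{-1}\in\{L_p,\ p\in E\}\quad\text{for all }g\in G .
\end{equation}
Define $\tilde\rho(g)\in E$ by $gL_eg^{-1}=L_{\tilde\rho(g)}$. Squaring shows
that $\tilde\rho(g)\in S^I$. The groups of \cite{Kh} are the following.

\begin{exem}\label{spin}
Let $Spin(7)$ be the group generated by the $L_p$, $p\in S^6\subset\im\oct$,
and let $G_I\simeq Spin(7-|I|)$ be the subgroup commuting with the $L_{e_i}$,
$i\in I$. Since $L_pL_{p'}L_p^{-1}=L_{2\langle p,p'\rangle p-p'}$, conjugation
by $Spin(7)$ acts on $\im\oct$ by isometries. Those coming from $G_I$ fix the
$e_i$, $i\in I$, and so preserve $E$. Finally $L_e$ belongs to $Spin(7)$ and
anticommutes with these $L_{e_i}$, so it normalises $G_I$. Thus \eqref{group}
holds.
\end{exem}

\begin{exem}\label{nine}
Take $I=\{1,2,3\}$ and $e=e_4$; this is the case of the ``surfaces
$\Sigma_V$'' of \cite{Kh}. Let $G^0$ be the group of maps
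$g(x,y)=(cxa,cyb)$, with $a,b,c\in S^3\subset\h$. From
$L_{(0,r)}(x,y)=(-y\bar r,xr)$ we get $gL_eg^{-1}=L_{(0,\bar ab)}$, and we see
that conjugation by $L_e$ exchanges $a$ and $b$. Thus \eqref{group} holds, with
$\tilde\rho(g)=(0,\bar ab)$.
\end{exem}

\section{Isotropic $\rho$-harmonic surfaces}

\subsection{Lifts and their Maurer--Cartan forms}

Let $\Omega\subset\C$ be a simply connected domain, with coordinate $z=u+iv$.
Primes and double primes denote the $(1,0)$ and $(0,1)$ parts of a $1$-form.
We set $*du=dv$ and $*dv=-du$, so that $\beta''-\beta'=-i*\beta$ for every
$1$-form $\beta$. Let $\G=G\ltimes\oct$, viewed as a group of $9\times9$
matrices, and let $\gt$ be its Lie algebra.

\begin{defi}
For a conformal immersion $X\colon\Omega\to\oct$, let $\rho_X$ be given by
$X_v=\rho_XX_u$. We call $X$ \emph{$\rho$-harmonic} if $\rho=\rho_X$ is a
harmonic map into the sphere, that is, if $\triangle\rho+|d\rho|^2\rho=0$.
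An \emph{$\omega_I$-isotropic lift} is a map $U=(F,X)\colon\Omega\to\G$ such
that $X$ is a conformal immersion with $\omega_I$-isotropic tangent planes and
$\tilde\rho\circ F=\rho_X$.
\end{defi}

The Maurer--Cartan form of $(F,X)$ is $(F^{-1}dF,F^{-1}dX)$. Conjugation by
$(-L_e,0)$ defines an automorphism
$\tau(\eta,t)=(L_e\eta L_e^{-1},-L_et)$ of $\gt$, of order four. For a
$\gt$-valued $1$-form $\alpha=(\eta,t)$, let $\alpha_k$ be the component on
which $\tau$ acts by $i^k$. Explicitly, $\alpha_0=(\eta_0,0)$ and
$\alpha_2=(\eta_2,0)$, with
\[
\eta_0=\tfrac12(\eta-L_e\eta L_e),\qquad
\eta_2=\tfrac12(\eta+L_e\eta L_e),\qquad
\alpha_{\pm1}=\bigl(0,\tfrac12(1\pm iL_e)t\bigr).
\]
Define $\alpha^\lambda$ by \eqref{family}. By construction
$\alpha^{i\lambda}=\tau(\alpha^\lambda)$.

\subsection{The zero curvature equation}

\begin{theo}\label{main}
Let $\alpha$ be a $\gt$-valued $1$-form on $\Omega$.
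\begin{description}
\item[(i)] $\alpha$ is the Maurer--Cartan form of an $\omega_I$-isotropic lift
$(F,X)$ if, and only if, $d\alpha+\alpha\wedge\alpha=0$, $\alpha_{-1}''=0$ and
$\alpha_{-1}'$ vanishes nowhere.
\item[(ii)] In that case \eqref{curvature} holds with $\rho=\rho_X$.
Consequently $X$ is $\rho$-harmonic if, and only if, $\alpha^\lambda$ is flat
for all $\lambda\in\C^*$. Flatness for one $\lambda$ with $\lambda^4\neq1$
already suffices.
\end{description}
\end{theo}

\begin{dem}
(i) As $\Omega$ is simply connected, $\alpha=(\eta,t)$ is flat exactly when it
is the Maurer--Cartan form of a map $(F,X)\colon\Omega\to\G$. Write
$t=t_u\,du+t_v\,dv$. The translation part of $4\alpha_{-1}(\partial_{\bar z})$
is
\[
(1-iL_e)(t_u+it_v)=(L_e+i)(t_v-L_et_u).
\]
Since $t_u,t_v$ are real, $\alpha_{-1}''=0$ means $t_v=L_et_u$. When this
holds, $\alpha_{-1}'=\alpha_{-1}$ vanishes only where $t_u$ does. After
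multiplication by $F$, the two conditions become $X_v=\tilde\rho(F)X_u$ and
$X_u\ne0$. By Lemma~\ref{planes}, this says precisely that $(F,X)$ is an
$\omega_I$-isotropic lift.

(ii) Put $K_\lambda=d\alpha^\lambda+\alpha^\lambda\wedge\alpha^\lambda$. The
$dz$ part of $\alpha^\lambda$ contains only the powers
$\lambda^{-2},\lambda^{-1},1$, and its $d\bar z$ part only
$1,\lambda,\lambda^2$. A wedge product pairs one part with the other, so
$\lambda^2K_\lambda$ is a polynomial in $\lambda$ of degree at most four. Its
coefficient of $\lambda^4$ involves only $\alpha_0$ and $\alpha_2$, so it has
the form $(C,0)$. Since $\alpha_{-1}''$ and its conjugate $\alpha_1'$ vanish,
we have $\alpha^1=\alpha$ and $K_1=0$. As $K_{i\lambda}=\tau(K_\lambda)$, the
polynomial vanishes at $1,i,-1,-i$. Hence
\[
K_\lambda=(\lambda^2-\lambda^{-2})\,(C,0).
\]
To find $C$, differentiate the linear part of this identity at $\lambda=1$.
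The linear part of $\alpha^\lambda$ has derivative
$\dot\eta=2(\eta_2''-\eta_2')=-2i*\eta_2$ there, and $\eta=F^{-1}dF$, so
\[
4C=d\dot\eta+\eta\wedge\dot\eta+\dot\eta\wedge\eta
=F^{-1}\,d\bigl(F\dot\eta F^{-1}\bigr)\,F .
\]
Now $L_\rho=FL_eF^{-1}$ gives
$L_\rho\,dL_\rho=FL_e[\eta,L_e]F^{-1}=2F\eta_2F^{-1}$. Therefore
$F\dot\eta F^{-1}=-iL_\rho*dL_\rho$. Finally, by $L_p^2=-|p|^2$,
\[
d(L_\rho*dL_\rho)
=\bigl(L_\rho L_{\triangle\rho}+L_{\rho_u}^2+L_{\rho_v}^2\bigr)\,du\wedge dv
=L_\rho L_{\triangle\rho+|d\rho|^2\rho}\;du\wedge dv .
\]
This is \eqref{curvature}. The last two assertions follow because $L_\rho$ is
invertible and $L_p=0$ only for $p=0$.
\end{dem}

\begin{cor}\label{associated}
Let $\alpha$ come from a lift of a $\rho$-harmonic immersion, and let
$z_0\in\Omega$. For each $\lambda\in S^1$ there is a unique
$\omega_I$-isotropic lift $U_\lambda=(F_\lambda,X_\lambda)$ with
$dU_\lambda=U_\lambda\alpha^\lambda$ and $U_\lambda(z_0)=1$. The immersions
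$X_\lambda$ are $\rho$-harmonic, and their tangent planes at a given $z$ lie in
a single $G$-orbit.
\end{cor}

\begin{dem}
The form $\alpha^\lambda$ is real and satisfies the conditions of (i). Its own
family $(\alpha^\lambda)^\zeta=\alpha^{\lambda\zeta}$ is flat, so (ii) applies.
The image of $F_\lambda^{-1}dX_\lambda$ is the plane spanned by $t_u,t_v$,
whatever $\lambda$.
\end{dem}

\begin{rem}
For the groups of Examples~\ref{spin} and~\ref{nine}, every
$\omega_I$-isotropic conformal immersion of $\Omega$ has a lift. Indeed, if
$|I|\le5$, the elements $L_pL_e\in G_I$, $p\in S^I$, give
$\tilde\rho=2\langle p,e\rangle p-e$, which covers $S^I$. The same surjectivity
is clear for $G^0$. So $\tilde\rho\colon G\to S^I$ is a fibre bundle, and
$\Omega$ is contractible. If $|I|=6$, then $\rho_X$ is constant, and we take
$e=\rho_X$.
\end{rem}

\begin{rem}
The proof used only \eqref{oct} and \eqref{group}, so it also works in $\h$.
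With $I=\{1\}$, $e=j$ and $G=U(2)$ it gives the zero curvature theorem of
\cite{HR}.
\end{rem}

\section{Loop groups}

In \cite{Kh} the Weierstrass representation is obtained by adapting the
arguments of \cite{DPW} to the non-compact group $\G$ (cf.\ also \cite{BD}).
We show that it is enough to quote the results of \cite{DPW} for the compact
group $G$, which is now one of those in Examples~\ref{spin} and~\ref{nine}.

\subsection{Notation and results on the linear part}

As in \cite{DPW}, loops are of a fixed Sobolev class $H^s$, $s>1/2$. Let
$\Lambda G^\C_\tau$ be the group of loops $g\colon S^1\to G^\C$ with
$g(i\lambda)=L_eg(\lambda)L_e^{-1}$, and $\Lambda G_\tau$ the subgroup of
$G$-valued loops. Let $\Lambda^+$ be the subgroup of loops extending
holomorphically to the unit disc. Let $\Lambda^-_*$ be the subgroup of those
extending holomorphically to its exterior, with value $1$ at $\infty$. All
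these loops are even in $\lambda$.

An \emph{extended frame} is a map $F\colon\Omega\to\Lambda G_\tau$ with
$F^{-1}dF$ of the form $\lambda^{-2}\eta_2'+\eta_0+\lambda^2\eta_2''$. A
\emph{holomorphic frame} is a holomorphic map $\Phi$ into $\Lambda G^\C_\tau$
such that $\mu=\Phi^{-1}d\Phi$ contains only powers $\lambda^n$ with
$n\geq-2$. The two are \emph{associated} if $F^{-1}\Phi$ takes values in
$\Lambda^+$. The following theorem of Dorfmeister, Pedit and Wu is written here
with $\lambda^2$ as their spectral parameter.

\begin{theo}[\cite{DPW}]\label{dpw}
Every holomorphic frame on $\Omega$ is associated with an extended frame.
Every extended frame $F$ with $F(z_0)=1$ is associated with a holomorphic frame
on $\Omega$. Outside a discrete set, $F$ is also associated with a holomorphic
frame $\Phi_-$ that takes values in $\Lambda^-_*$ and is meromorphic on
$\Omega$.
\end{theo}

We quote this for $G$ connected and semisimple, which covers $G^0$ and $G_I$
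with $|I|\le4$. For $|I|=5$ the group is a circle, and one takes logarithms and
splits Fourier series. For $|I|=6$ the frames are constant.

Let $\V$ be the space of loops $w\colon S^1\to\oct\otimes\C$ with
$w(i\lambda)=-L_ew(\lambda)$; the group $\Lambda G^\C_\tau$ acts on it. Only
odd powers of $\lambda$ occur in $w$. So $w=[w]_-+[w]_+$ splits into negative
and positive powers, and conjugation exchanges the corresponding subspaces
$\V_-$ and $\V_+$. Let $\V_{\ge-1}\subset\V$ consist of the loops containing
only powers $n\ge-1$. Both $\V_+$ and $\V_{\ge-1}$ are stable under
$\Lambda^+$.

An \emph{extended lift} is a pair $(F,X)$, where $F$ is an extended frame,
$X\colon\Omega\to\V$ is real, and $F^{-1}dX$ has the form
$\lambda^{-1}t'+\lambda t''$. Its Maurer--Cartan form then has the shape
\eqref{family}. By Theorem~\ref{main}, $X|_{\lambda=1}$ is an
$\omega_I$-isotropic, $\rho$-harmonic conformal immersion wherever $t'\neq0$.
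Conversely, the family $U_\lambda$ of Corollary~\ref{associated} is an extended
lift, since $U_{i\lambda}=\tau(U_\lambda)$ by uniqueness.

\subsection{Weierstrass representation}

Formula \eqref{weierstrass} below is the projection used in \cite{HR} to split
affine loops. What shortens the proof is that the holomorphic data are
recovered by a projection too, with no further $\bar\partial$-problem to solve.

\begin{theo}\label{rep}
Let $F$ be an extended frame and $\Phi$ an associated holomorphic frame, on
some open set. The extended lifts $(F,X)$ on that set are exactly those given
by
\begin{equation}\label{weierstrass}
X=2\operatorname{Re}\bigl(F\,[F^{-1}Z]_-\bigr),
\end{equation}
where $Z$ is a holomorphic map into $\V$ such that $\nu=\Phi^{-1}dZ$ takes
values in $\V_{\ge-1}$. Given $X$, one may take $Z=\Phi\,[\Phi^{-1}X]_-$.
\end{theo}

\begin{dem}
For a smooth map $Y$ into $\V$, consider the condition
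\begin{equation}\label{star}
\Phi^{-1}Y_z\in\V_{\ge-1},\qquad\Phi^{-1}Y_{\bar z}\in\V_+ .
\end{equation}
Here $\Phi$ may be replaced by $F$. For $Y$ real the two derivatives are
conjugate, so \eqref{star} says that $(F,Y)$ is an extended lift. For $Y$
holomorphic it is the stated condition on $\nu$. It is unaffected by adding
$\Phi k$ to $Y$, for any smooth $k$ with values in $\V_+$, because
$\Phi^{-1}d(\Phi k)=dk+\mu k$.

Now \eqref{weierstrass} defines the only real $X$ with
$X-Z\in F\V_+=\Phi\V_+$. So if $Z$ satisfies \eqref{star}, then $X$ does.
Conversely, let $X$ be real and satisfy \eqref{star}. Then
$\partial_{\bar z}(\Phi^{-1}X)\in\V_+$, so $Z=\Phi[\Phi^{-1}X]_-$ is
holomorphic. As $X-Z\in\Phi\V_+$, both \eqref{star} for $Z$ and
\eqref{weierstrass} follow.
\end{dem}

\begin{cor}
Every holomorphic potential, that is, every holomorphic $1$-form
$\sum_{n\ge-2}\xi_n\lambda^n$ with values in loops in $\gt^\C$ and with
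$\tau\xi_n=i^n\xi_n$, produces an extended lift. Every extended lift with
$F(z_0)=1$ comes from such a potential on $\Omega$. Outside a discrete set it
also comes from a potential $\lambda^{-2}\xi_{-2}+\lambda^{-1}\xi_{-1}$ which
is meromorphic on $\Omega$.
\end{cor}

\begin{dem}
Holomorphic potentials are the Maurer--Cartan forms $(\mu,\nu)$ of the pairs
$(\Phi,Z)$ above. So the first two assertions follow from
Theorems~\ref{dpw} and~\ref{rep}. For the third, apply Theorem~\ref{rep} to
$\Phi_-$ and $Z_-=\Phi_-[\Phi_-^{-1}X]_-$. Since $\Lambda^-_*$ preserves
$\V_-$, the Maurer--Cartan form of $(\Phi_-,Z_-)$ contains only negative
powers, hence only $\lambda^{-2}$ and $\lambda^{-1}$. Take $(\Phi,Z)$
holomorphic on all of $\Omega$ as above. From $X-Z\in F\V_+=\Phi_-\V_+$ we get
$Z_-=\Phi_-[\Phi_-^{-1}Z]_-$. This is meromorphic, because $\Phi_-$ and its
inverse ${}^t\Phi_-$ are.
\end{dem}

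\end{document}
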